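\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MAVol}{\operatorname{MAVol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\usepackage{hyperref}
\begin{document}
\title{The Monge-Amp\`ere volume of a direct sum of ample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We disprove Demailly's conjectural formula for the Monge-Amp\`ere volume of a direct sum of ample line bundles, in both its dual Nakano and its Nakano versions, in every dimension and rank at least two. The dual Nakano version turns out to hold on a projective manifold exactly when the Picard number is one. We also confirm Demailly's expectation that in rank at least two the Monge-Amp\`ere integrals have infimum zero.
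\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ on a projective manifold $X$ of dimension $n$. In a unitary frame, write its curvature as $\Theta_h=i\sum c_{jk\lambda\mu}dz_j\wedge d\bar z_k\otimes e_\lambda^*\otimes e_\mu$. The metric is \emph{Nakano positive} (type $N$) if the $nr\times nr$ matrix $(c_{jk\lambda\mu})_{(j,\lambda),(k,\mu)}$ is positive-definite, and \emph{dual Nakano positive} (type $N^*$) if $(c_{jk\mu\lambda})_{(j,\lambda),(k,\mu)}$ is. Either condition implies \emph{Griffiths positivity} (type $G$), which asks that $\langle\Theta_hv,v\rangle>0$ for $v\neq0$. With $dV=\prod_j i\,dz_j\wedge d\bar z_j$, Demailly \cite{Dem21,Dem22} attached to these notions the volume forms
\begin{gather*}
\Phi_N(h)=\det(c_{jk\lambda\mu})^{1/r}dV,\qquad \Phi_{N^*}(h)=\det(c_{jk\mu\lambda})^{1/r}dV,\\
\Phi_G(h)=\inf_{|v|=1}\frac{\langle\Theta_hv,v\rangle^n}{n!}.
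\end{gather*}
They do not depend on the coordinates or the frame. The \emph{Monge-Amp\`ere volume} of type $P$ is
$$\MAVol_P(E)=\sup_h\frac{1}{(2\pi)^n}\int_X\Phi_P(h),$$
where $h$ runs over the $P$-positive metrics.

These determinants are the operators in Demailly's approach to the conjecture of Griffiths. On Riemann surfaces his system was solved by Pingali \cite{Pin} for direct sums of ample line bundles and by Murakami \cite{Mur} in general. In higher dimensions, Pan \cite{Pan} treated the determinant equation within a conformal class, and the conjecture of Griffiths itself is now known to be false \cite{DX}. Less is known about the volumes. Demailly proved that $\MAVol_P(E)\leq c_1(E)^n/(n!\,r^n)$, with equality for projectively flat bundles, and Finski \cite{Fin} studied the asymptotics of the integrals for direct images.

For $E=\oplus_{j=1}^rL_j$ with $L_j$ ample line bundles, Yau's theorem \cite{Yau} provides metrics on the $L_j$ whose volume forms are constant multiples of one another. For $P=N,N^*$, their direct sum has volume
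$$V(L_1,\dots,L_r)=\frac1{n!}\Big(\prod_{j=1}^r c_1(L_j)^n\Big)^{1/r},$$
and by H\"older's inequality no split metric has more. Demailly conjectured that no metric at all has more, that is,
\begin{gather}
\MAVol_P(L_1\oplus\dots\oplus L_r)=V(L_1,\dots,L_r).
\label{eq:conj}
\end{gather}
The conjecture appears in \cite[Section 3]{Dem21} for $P=N^*$, and in \cite[2.10(b)]{Dem22} for both types. Our main result decides on which manifolds its original form is true.

\begin{theorem}\label{thm:main1}
Let $L_1,\dots,L_r$ be ample line bundles on a projective manifold $X$.
\begin{enumerate}
\item If the real classes $c_1(L_j)$ are proportional, then \eqref{eq:conj} holds for $P=N,N^*$.
\item If they are not, there is a $\delta>0$ such that for all large $k$,
$$\MAVol_{N^*}(L_1^k\oplus\dots\oplus L_r^k)\geq(1+\delta)V(L_1^k,\dots,L_r^k).$$
\end{enumerate}
Thus, for $P=N^*$ and any fixed $r\geq2$, formula \eqref{eq:conj} holds for all ample $L_j$ on $X$ if and only if $X$ has Picard number one.
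\end{theorem}

The Nakano version fails as well, for all $n,r\geq 2$.

\begin{theorem}\label{thm:main2}
Let $\widetilde S$ be the blow-up of a smooth projective surface at a point, let $Y$ be a projective manifold (possibly a point), and let $r\geq2$. There are ample line bundles $L_1,\dots,L_r$ on $\widetilde S\times Y$ such that $\MAVol_N(\oplus_jL_j)>V(L_1,\dots,L_r)$.
\end{theorem}

We do not know whether the Nakano version fails on every manifold of Picard number at least two, and we do not compute the volumes in the counterexamples. One of our tools also settles the question about the infimum raised in \cite[(2.16)]{Dem22}, where it was answered for direct sums of line bundles.

\begin{theorem}\label{thm:main3}
Let $P\in\{N,N^*,G\}$ and let $E$ be a $P$-positive bundle of rank at least two. Then $\inf_h\int_X\Phi_P(h)=0$, the infimum being over $P$-positive metrics.
\end{theorem}

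The proofs are organised in four steps.
\begin{enumerate}
\item Section \ref{sec:degenerate} studies a degeneration resembling the one in the a priori estimate in \cite[Proposition 3.1]{Pin}. There, the determinant of the curvature of a direct sum is allowed to tend to zero. The equation then collapses to a linear one on a Riemann surface, and integrating it leaves only a comparison of degrees, which excludes the degeneration. We bring about such a degeneration deliberately. When $n\geq2$, two summands can degenerate along two different families of Riemann surfaces, and the determinant collapses to a product of Laplacians along them. Only the integrals of these Laplacians are constrained. Hence we can move volume to a point where an off-diagonal entry of the metric increases the determinant.
\item Nakano positivity needs a further mechanism. In Section \ref{sec:oscillating} we show that near a projectively flat curvature tensor, $\Phi_P$ is a Chern-Weil form plus a cubic term, and that rapid oscillations can multiply this term by an arbitrarily large factor. The envelope used there is the standard one from the calculus of variations \cite{Dac}. The use of three resonant waves goes back to \v Sver\'ak \cite{Sv}.
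\item In Section \ref{sec:model} we construct metrics on the blow-up of $\C^2$ for which the cubic term has the required sign on an open set.
\item In Section \ref{sec:conclusion} we insert these models into compact manifolds.
\end{enumerate}

We identify a form $i\sum a_{jk}dz_j\wedge d\bar z_k$ with the matrix $a=(a_{jk})$, so that conjugation of forms corresponds to $a\mapsto a^*$. A Hermitian $a$ is also regarded as the function $\sum a_{jk}z_j\bar z_k$. A line bundle metric $e^{-u}$ is said to have weight $u$, and its curvature is $\ddb u$.

\section{The volume near a degenerate split metric}\label{sec:degenerate}
In this section $n\geq2$, $r=2$ and $\Phi=\Phi_{N^*}$. We describe a metric on the trivial bundle over $\C^n$ by the matrix $H$ of its dual. Let $J(H)$ be the block matrix $(\del_j\delb_kH)_{0\leq j,k\leq n}$, where $\del_0$ and $\delb_0$ denote the identity. The dual Nakano matrix in the standard frame is $(\del_j\delb_kH-\del_jH\,H^{-1}\delb_kH)_{j,k\geq1}$, which is the Schur complement of $H$ in $J(H)$. Hence dual Nakano positivity means $J(H)>0$, and
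$$\Phi(H)=\left(\frac{\det J(H)}{(\det H)^{n+1}}\right)^{1/2}dV.$$
For positive Hermitian forms $a,b$ put $H_{a,b}=\mathrm{diag}(e^a,e^b)$, so that $\Phi(H_{a,b})=\sqrt{\det a\det b}\,dV$. We call $(a,b)$ \emph{improvable} if there is a smooth $H$ with $J(H)>0$, equal to $H_{a,b}$ outside a compact set, such that
$$\int_{\C^n}\big(\Phi(H)-\Phi(H_{a,b})\big)>0.$$
This property is invariant under linear changes of coordinates.

\begin{lemma}\label{lem:formula}
Let $u,v$ be strictly plurisubharmonic and $H=\begin{pmatrix}e^u&1/2\\1/2&e^v\end{pmatrix}$. Write $|\del u|^2_u$ for the squared norm of $\del u$ with respect to $\ddb u$. Then $J(H)>0$ exactly where the numerator below is positive, and at such points
$$\left(\frac{\Phi(H)}{dV}\right)^2=\det(u_{j\bar k})\det(v_{j\bar k})\,\frac{1-\frac14e^{-u-v}(1+|\del u|_u^2)(1+|\del v|_v^2)}{(1-\frac14e^{-u-v})^{n+1}}.$$
\end{lemma}
\begin{proof}
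The matrix $J(e^u)$ is positive and has determinant $e^{(n+1)u}\det(u_{j\bar k})$. The $(0,0)$ entry of its inverse is $e^{-u}(1+|\del u|_u^2)$. After reordering, $J(H)$ has diagonal blocks $J(e^u)$ and $J(e^v)$, and the only nonzero entry of each off-diagonal block is $1/2$, in position $(0,0)$. Taking a Schur complement proves the lemma.
\end{proof}

\begin{proposition}\label{prop:degenerate}
Let $a_0,b_0$ be semipositive Hermitian forms with kernels $\C\,\del/\del z_1$ and $\C\,\del/\del z_2$ respectively. Let $a_1,b_1$ be semipositive with $(a_1)_{11}=(b_1)_{22}=1$. Then $(a_\epsilon,b_\epsilon)=(a_0+\epsilon a_1,b_0+\epsilon b_1)$ is improvable for all small $\epsilon>0$.
\end{proposition}
\begin{proof}
For $x,y\geq0$ put
$$\Gamma(x,y)=\left(\frac{1-\frac14e^{-x-y}(1+x)(1+y)}{(1-\frac14e^{-x-y})^{n+1}}\right)^{1/2}.$$
The numerator is at least $3/4$. Moreover, $|\Gamma-1|\leq Ce^{-(x+y)/2}$ and $\Gamma(0,0)=(4/3)^{n/2}>1$. Since $a_0+b_0$ is positive-definite, $\Gamma_0=\Gamma(a_0,b_0)$ satisfies $\Gamma_0-1\in L^1(\C^n)$.

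We first choose a density. Write $z=(z_1,z_2,z'')$. Take a radial bump function $\chi_1\geq0$ on $\C$ and a bump function $\chi''\geq0$ on $\C^{n-2}$ (omitted if $n=2$), such that $\Gamma_0>1$ on the support of $\chi_1(z_1)\chi_1(z_2)\chi''(z'')$. Let $\chi_R=R^{-2}\chi_1(\cdot/R)$ and
$$\rho=1+m\,(\chi_1-\chi_R)(z_1)\,(\chi_1-\chi_R)(z_2)\,\chi''(z'').$$
Since $\int(\rho-1)dV=0$ and $\chi_R\to0$ uniformly as $R\to\infty$,
$$\lim_{R\to\infty}\int(\rho\Gamma_0-1)dV=\int(\Gamma_0-1)dV+m\int\chi_1(z_1)\chi_1(z_2)\chi''(z'')(\Gamma_0-1)dV.$$
Fixing $m$ large and then $R$ large, we obtain
\begin{gather}
\rho>0,\qquad \int(\rho\Gamma_0-1)dV>0.
\label{eq:rho}
\end{gather}
The function $\chi_1-\chi_R$ is radial and has integral zero, so its logarithmic potential has compact support. Hence $\rho=1+\psi_{1\bar12\bar2}$ for a real $\psi\in C_c^\infty(\C^n)$.

Now let $H_\epsilon$ be the matrix of Lemma \ref{lem:formula} with
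$$u=a_\epsilon+\epsilon\psi_{2\bar2},\qquad v=b_\epsilon+\epsilon\psi_{1\bar1}.$$
We have $u_{1\bar1}=\epsilon\rho$. On compact sets, $u_1$ and $u_{1\bar k}$ are $O(\epsilon)$, while $(u_{j\bar k})_{j,k\geq2}$ tends to the corresponding block of $a_0$, which is positive-definite. Therefore $u$ is strictly plurisubharmonic for small $\epsilon$, and
$$\frac{\det(u_{j\bar k})}{\det a_\epsilon}\to\rho,\qquad|\del u|_u^2\to a_0$$
locally uniformly as $\epsilon\to0$. The same holds for $v,b_\epsilon,b_0$. By Lemma \ref{lem:formula}, $J(H_\epsilon)>0$ on the support of $\psi$ for small $\epsilon$, and $\Phi(H_\epsilon)/\Phi(H_{a_\epsilon,b_\epsilon})\to\rho\Gamma_0$ uniformly there. Off this support, $|\del u|^2_u=u=a_\epsilon$ and $|\del v|_v^2=v=b_\epsilon$, so $J(H_\epsilon)>0$ and the ratio equals $\Gamma(a_\epsilon,b_\epsilon)$. Dominated convergence and \eqref{eq:rho} give $\int(\Phi(H_\epsilon)-\Phi(H_{a_\epsilon,b_\epsilon}))>0$ for small $\epsilon$.

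Fix such an $\epsilon$, and multiply the off-diagonal entries of $H_\epsilon$ by $\chi(z/\ell)$, where $\chi$ is a cut-off function equal to $1$ on the unit ball. We have $\|J(e^{a_\epsilon})^{-1}\|\leq C(1+|z|^2)e^{-a_\epsilon}$, and likewise for $b_\epsilon$. Thus on $|z|\geq\ell$, once the diagonal blocks of $J$ are normalised to the identity, the off-diagonal ones are $O(|z|^2e^{-(a_\epsilon+b_\epsilon)/2})$. For large $\ell$, positivity and the strict inequality are both preserved.
\end{proof}

A degenerate pair can be reached from any non-proportional one without losing volume.

\begin{proposition}\label{prop:improvable}
Every pair $(a,b)$ of non-proportional positive Hermitian forms is improvable.
\end{proposition}
\begin{proof}
Choose a linear function $\zeta$ whose dual vectors with respect to $a$ and $b$ are linearly independent. Put $a_1=|\zeta|^2/\|\zeta\|_a^2$ and $a_0=a-a_1$, and define $b_1,b_0$ in the same way. The kernels of $a_0$ and $b_0$ are spanned by the two dual vectors, so Proposition \ref{prop:degenerate} applies in suitable coordinates. Fix $\epsilon$ and an improvement of $(a_\epsilon,b_\epsilon)$ supported in a ball of radius $R_0$.

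Let $g$ be a smooth periodic function on $\mathbb R$ such that $1+g''>0$, and $1+g''=\epsilon$ on a long interval. The weights
$$u=a+\frac{4g(\Re\zeta)}{\|\zeta\|_a^2},\qquad v=b+\frac{4g(\Re\zeta)}{\|\zeta\|_b^2}$$
have complex Hessians $a_0+(1+g'')a_1$ and $b_0+(1+g'')b_1$. The resulting split metric has volume form $(1+g'')\Phi(H_{a,b})$. Multiply $g(\Re\zeta)$ by a cut-off function that falls from $1$ to $0$ on the shell $R\leq|z|\leq R+\ell$. For a large fixed $\ell$, the Hessians remain positive and bounded, uniformly in large $R$. As $g''$ has mean zero, the total change of volume is $O(R^{2n-1})$.

If the interval is long enough, the set $\{1+g''=\epsilon,\ |z|<R\}$ contains at least $cR^{2n}$ disjoint balls of radius $R_0$, with $c>0$ independent of $R$. On each ball, $u$ and $v$ differ from translates of $a_\epsilon$ and $b_\epsilon$ by pluriharmonic functions, which a change of holomorphic frames removes. Inserting the improvement in each ball gains a fixed positive amount. For large $R$ the gains exceed the loss.
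\end{proof}

\section{Rapidly oscillating metrics}\label{sec:oscillating}
For the moment $n$, $r$ and $P$ are arbitrary. Let $\cK$ be the open convex cone of $P$-positive Hermitian $r\times r$ matrices of constant $(1,1)$-forms on $\C^n$. In a unitary frame, write $\Phi_P(h)=F(\Theta_h)dV$. We denote the mean of a periodic function by $\langle\cdot\rangle$. For a continuous function $f$ on $\cK$ define
$$\widehat f(\Theta)=\sup_U\,\langle f(\Theta+\ddb U)\rangle,$$
where $U$ runs over the smooth Hermitian matrix functions that are periodic for some lattice in $\C^n$ and satisfy $\Theta+\ddb U\in\cK$. Clearly $\widehat f\geq f$, and $\widehat f$ is lower semicontinuous.

\begin{lemma}\label{lem:relax}
Let $\Omega\subset\C^n$ be bounded and open, let $\Theta:\overline\Omega\to\cK$ be continuous, and let $\lambda<\int_\Omega\widehat f(\Theta)dV$. There are Hermitian $U_j\in C_c^\infty(\Omega)$, bounded in $C^2$ and tending to zero in $C^1$, such that $\Theta+\ddb U_j$ stays in a compact subset of $\cK$ and $\lim_j\int_\Omega f(\Theta+\ddb U_j)dV>\lambda$.
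\end{lemma}
\begin{proof}
Choose a continuous function $f_0<\widehat f(\Theta)$ on $\overline\Omega$ with $\int_\Omega f_0\,dV>\lambda$. By compactness, there are finitely many disjoint open sets $\Omega_l$, covering $\Omega$ up to a null set, and periodic functions $U^l$, such that
$$\Theta(z)+\ddb U^l\in\cK,\qquad\langle f(\Theta(z)+\ddb U^l)\rangle>f_0(z)\qquad\text{for each fixed }z\in\overline\Omega_l.$$
Let $U_j(z)=j^{-2}\sum_l\chi_l(z)U^l(jz)$, where $\chi_l\in C_c^\infty(\Omega_l)$ takes values in $[0,1]$. Then $\ddb U_j=\sum_l\chi_l(z)(\ddb U^l)(jz)+O(1/j)$. By convexity, for large $j$ the values of $\Theta+\ddb U_j$ lie in a compact subset of $\cK$ that does not depend on the $\chi_l$. The integrals converge to $\int_\Omega\langle f(\Theta(z)+\sum_l\chi_l(z)\ddb U^l)\rangle dV$. This exceeds $\lambda$ if $\sum_l\chi_l=1$ outside a set of small measure.
\end{proof}

Applying the lemma on a fundamental domain and extending the $U_j$ periodically, we get
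\begin{gather}
\widehat f(\Theta)\geq\langle\widehat f(\Theta+\ddb U)\rangle
\label{eq:Jensen}
\end{gather}
for every $U$ allowed in the definition of $\widehat f(\Theta)$.

\begin{remark}\label{rem:metrics}
Suppose that $\Theta$ in Lemma \ref{lem:relax} is the curvature of a metric $h$ in a unitary frame. The metrics $h_j=h(e^{-U_j}\cdot,\cdot)$ agree with $h$ outside $\Omega$, converge uniformly to $h$, and have curvature $\Theta+\ddb U_j+o(1)$ uniformly. So for large $j$ they are $P$-positive and, in the unitary frames obtained by applying $e^{U_j/2}$, satisfy $\int_\Omega f(\Theta_{h_j})dV>\lambda$.
\end{remark}

In the rest of this section and in the next, $n=r=2$ and $P=N$. Define $Q$ by $Q(\Theta)dV=\frac14\tr(\Theta\wedge\Theta)$. By Stokes' theorem, $\langle Q(\Theta+\ddb U)\rangle=Q(\Theta)$. If $\Theta$ has diagonal entries $a,b$ and off-diagonal entries $B,B^*$, then
\begin{gather*}
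Q=\tfrac12(\det a+\det b)+\tfrac12\big(|\tr B|^2-|B|^2\big),\\
F^2=\det a\,\det b\,\det(I-a^{-1}Bb^{-1}B^*),
\end{gather*}
except that $B$ and $B^*$ may have to be interchanged in the second formula, depending on which entry is called $B$. This accounts for the fixed sign $\pm$ below, whose value will be irrelevant. Suppose that $a=I+\eta+R_1$ and $b=I-\eta+R_2$, where $\eta$, $B$ and $R=\mathrm{diag}(R_1,R_2)$ are small. Expanding these formulae gives
\begin{gather}
F-Q=-\tfrac12\big(\sqrt{\det a}-\sqrt{\det b}\big)^2-\tfrac12|\tr B|^2\pm\tfrac12\tr(\eta[B,B^*])\nonumber\\
+\,O\big(|B|^2(|\eta|^2+|R|+|B|^2)\big).
\label{eq:expansion}
\end{gather}

A \emph{primitive triple} $\xi=(\omega,\eta,B)$ consists of $(1,1)$-forms with $\omega>0$, $\eta$ real, and $\omega\wedge\eta=\omega\wedge B=0$. Put
$$\Theta_t(\xi)=\begin{pmatrix}\omega+t\eta&t^2B\\t^2B^*&\omega-t\eta\end{pmatrix},\qquad D(\xi)=\pm\tfrac12\det\omega\;\tr(\eta[B,B^*]),$$
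where the trace is computed in an $\omega$-unitary frame. Since $\det(\omega+t\eta)=\det(\omega-t\eta)$, Equation \eqref{eq:expansion} yields
\begin{gather}
(F-Q)(\Theta_t(\xi)+t^3R)=t^5D(\xi)+O(t^6),
\label{eq:cubic}
\end{gather}
uniformly for $\xi$ and diagonal $R$ in compact sets.

\begin{lemma}\label{lem:waves}
There is a constant $T>1$ with the following property. For every constant primitive triple $\xi$ there is a field $\xi(z)$ of primitive triples, obtained by adding $\ddb$ of functions periodic for a common lattice, such that $\langle D(\xi(z))\rangle=T\,D(\xi)$.
\end{lemma}
\begin{proof}
After a linear change of coordinates, $\omega=I$. We use potentials depending only on $x=\Re z\in\mathbb R^2$, whose complex Hessians are real symmetric matrices. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, ordered so that $\sigma_1=\mathrm{diag}(1,-1)$ and $\sigma_3$ is imaginary. Write $(p,m)$ for $pI+(\Re m)\sigma_1+(\Im m)\sigma_2$. The Hessians of periodic potentials are the fields $(p,Sp)$ with $\langle p\rangle=0$, where $S$ is the Fourier multiplier $(k_1+ik_2)^2/|k|^2$. It is unitary on functions of mean zero, and $\overline{Sp}=S^{-1}p$ for real $p$.

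Let $\kappa_1,\kappa_2,\kappa_3\in\C=\mathbb R^2$ be the cube roots of unity and $f=\sum_j\cos(\kappa_j\cdot x)$. For small real $\epsilon$ put
$$W_0=(1+\epsilon f,\epsilon Sf),\qquad W_1=(p_1,m_1),\qquad W_2=(p_2,m_2),\qquad W_3=\sigma_3,$$
where $m_1=1+Sp_1$, $m_2=i+Sp_2$, and the real functions $p_j$ of mean zero are to be chosen. The form $W_3$ is primitive with respect to $W_0$. The forms $W_1,W_2$ are primitive exactly when $p_j=\Re(\bar\nu m_j)$, where $\nu=\epsilon Sf/(1+\epsilon f)$. Write $p_1+ip_2=Sg$. Then $m_1+im_2=S^2g$ and $\bar m_1+i\bar m_2=2+g$, and the primitivity condition becomes
$$2(1+\epsilon f)Sg=\epsilon\,\overline{Sf}\,S^2g+\epsilon\,(2+g)Sf.$$
A Neumann series solves this elliptic linear equation. (The two sides automatically have equal means, because $S$ is unitary.) The solution is smooth, and
$$g=\epsilon f+\epsilon^2g_2+O(\epsilon^3),\qquad 2Sg_2=\overline{Sf}\,S^2f-fSf.$$

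Define $\xi(z)$ by replacing $I$ with $W_0$, and each $\sigma_j$ with $W_j$ in the expansions of $\eta$ and $B$. The function $D$ is alternating and trilinear in $\eta$ and the real and imaginary parts of $B$. Hence $D(\xi(z))=\tau D(\xi)$, where $\tau$ is $\det W_0$ times the determinant of the map $\sigma_j\mapsto W_0^{-1/2}W_jW_0^{-1/2}$. Congruence by $W_0^{-1/2}$ multiplies $\sigma_3$ by $(\det W_0)^{-1/2}$, and has determinant $(\det W_0)^{-3/2}$ on real symmetric matrices. The determinant of $W_0,W_1,W_2$ in the basis $I,\sigma_1,\sigma_2$ is $(1+\epsilon f)(1-|\nu|^2)\Im(\bar m_1m_2)$, and $\det W_0=(1+\epsilon f)^2(1-|\nu|^2)$. Therefore
$$\tau=\frac{\Im(\bar m_1m_2)}{1+\epsilon f}=\frac{|2+g|^2-|S^2g|^2}{4(1+\epsilon f)}=1+\frac{\Re(g-\epsilon f)+\frac14(|g|^2-|S^2g|^2)}{1+\epsilon f}.$$
The last numerator has mean zero and is $O(\epsilon^2)$. Using $\langle fg_2\rangle=\langle\overline{Sf}\,Sg_2\rangle$, we obtain
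$$\langle\tau\rangle=1+\epsilon^3\Big\langle\tfrac12f|Sf|^2-\tfrac12\Re\big((\overline{Sf})^2S^2f\big)-\tfrac14f^3+\tfrac14f|S^2f|^2\Big\rangle+O(\epsilon^4).$$
Now $Sf=\sum_j\kappa_j^2\cos(\kappa_j\cdot x)$ and $S^2f=\overline{Sf}$. A product of three of these cosines has mean $1/4$ if they are distinct, and mean zero otherwise. Hence $\langle f^3\rangle=\langle(Sf)^3\rangle=3/2$ and $\langle f|Sf|^2\rangle=-3/4$. It follows that $\langle\tau\rangle=1-\frac{27}{16}\epsilon^3+O(\epsilon^4)$. Take $\epsilon$ small and negative, and $T=\langle\tau\rangle$.
\end{proof}

\begin{proposition}\label{prop:amplify}
If $\xi$ is a primitive triple with $D(\xi)>0$ and $R$ is diagonal, then
$$\lim_{t\to0^+}t^{-5}(\widehat F-Q)(\Theta_t(\xi)+t^3R)=+\infty.$$
\end{proposition}
\begin{proof}
We claim that for every integer $m\geq0$, the lower limit is at least $T^mD(\xi)$ for all $\xi$ and $R$, whatever the sign of $D(\xi)$. For $m=0$ this follows from \eqref{eq:cubic}. With $\xi(z)$ as in Lemma \ref{lem:waves}, Inequality \eqref{eq:Jensen} gives, for small $t$,
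$$t^{-5}(\widehat F-Q)(\Theta_t(\xi)+t^3R)\geq\big\langle t^{-5}(\widehat F-Q)(\Theta_t(\xi(z))+t^3R)\big\rangle.$$
The integrands are uniformly bounded below by \eqref{eq:cubic}. So Fatou's lemma and the claim for $m$ bound the lower limit from below by $T^m\langle D(\xi(z))\rangle=T^{m+1}D(\xi)$. This proves the claim, and the proposition follows because $T>1$.
\end{proof}

\section{A model on the blow-up of the plane}\label{sec:model}
Let $Z$ be the blow-up of $\C^2$ at the origin and $\Sigma$ its exceptional curve. We write sections of $\cO(-d\Sigma)$ as functions on $\C^2\setminus\{0\}$. Smooth metrics on this bundle have weights $d\log|z|^2$ plus a smooth function on $Z$. Put
$$\mu=1+|z|^2,\qquad\omega_0=\ddb(|z|^2+\log|z|^2),\qquad\psi_0=2\log(|z|^2/\mu).$$
Here $\omega_0$ is the Burns metric \cite{LeB}. We write $O'(|z|^{-1})$ for a function whose derivatives of order $j\leq2$ are $O(|z|^{-1-j})$ at infinity. From now on, $\chi$ is a cut-off function equal to $1$ on $|z|\leq1$ and supported in $|z|\leq2$.

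\begin{lemma}\label{lem:triple}
There exist a real $\varphi\in C_c^\infty(\C^2\setminus\{0\})$, a weight $\psi$ on $\cO(-2\Sigma)$, a smooth section $s$ of $\cO(-4\Sigma)$ and a constant $c$ with the following properties, where $\nabla$ is the $(1,0)$-part of the Chern connection of the weight $2\psi$.
\begin{enumerate}
\item $\xi=(\omega,\eta,B)=(\omega_0+\ddb\varphi,\ \ddb\psi,\ i\nabla\delb s)$ is a primitive triple at every point of $Z$.
\item $\psi$ and $s-cz_1^2$ are $O'(|z|^{-1})$.
\item $D(\xi)$ takes both signs.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{An explicit solution of (1) and (2).} Let $\varrho=\log|z|^2$, and let primes denote derivatives in $\varrho$. Then $\omega_0=\mu\,\ddb\varrho+(\mu-1)i\del\varrho\wedge\delb\varrho$, and
$$\eta_0=\ddb\psi_0=\frac2\mu\Big(\ddb\varrho-\frac{\mu-1}{\mu}\,i\del\varrho\wedge\delb\varrho\Big)$$
is primitive, with eigenvalues $\pm2/\mu^2$. Put
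$$s_0=z_1^2\int_1^\mu\frac{y-1}{y^5}\,dy,\qquad\beta_0=\delb s_0=z_1^2q\,\delb\varrho,\qquad q=\frac{(\mu-1)^2}{\mu^5}.$$
The integral is $|z|^4$ times a smooth function of $|z|^2$, so $s_0$ is a smooth section of $\cO(-4\Sigma)$. Also $s_0-cz_1^2=O'(|z|^{-1})$ with $c=1/12$. The form $\theta=dz_1-z_1\del\varrho$ vanishes on the radial direction. Using $q'/q+2-4/\mu=-(\mu-1)/\mu$, we find
\begin{gather}
B_0=i(\del\beta_0-2\del\psi_0\wedge\beta_0)=\tfrac12\mu q\,z_1^2\,\eta_0+2q\,z_1\,i\theta\wedge\delb\varrho,
\label{eq:B0}
\end{gather}
which is primitive.

\emph{Deformation.} Let $\Delta=\tr_{\omega_0}\ddb$ on functions and $\cL=\tr_{\omega_0}i\nabla\delb$ on sections of $\cO(-4\Sigma)$. Denote by $C^{k,\gamma}_{-d}$ the usual weighted H\"older spaces with decay $|z|^{-d}$. Both operators are isomorphisms $C^{3,\gamma}_{-1}\to C^{1,\gamma}_{-3}$. Indeed, since $\eta_0$ is primitive, we have Kato's inequality $\Delta|\sigma|\geq-|\cL\sigma|$, and
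$$\Delta\mu^{-1/2}=-\tfrac14(\mu^{-3/2}+\mu^{-5/2}).$$
The maximum principle therefore gives injectivity. It also bounds the solutions of the Dirichlet problems on large balls by $C\mu^{-1/2}$, and Schauder estimates then give surjectivity.

Fix a real $\phi\in C_c^\infty(\C^2\setminus\{0\})$ and let $\varphi=\epsilon\phi$. The equation $\omega\wedge\eta=0$ is linear in $\psi$, and given $\psi$, the equation $\omega\wedge B=0$ is linear in $s$. For small $\epsilon$ the operators involved are small perturbations of $\Delta$ and $\cL$. Hence there are smooth solutions with $\psi-\psi_0$ and $s-s_0$ in $C^{3,\gamma}_{-1}$, depending smoothly on $\epsilon$. They satisfy (1) and (2).

\emph{The sign.} Near $p=(0,1)$, use an $\omega$-unitary eigenframe of $\eta$ that depends smoothly on $\epsilon$, with the positive eigenvalue first. In this frame, $D(\xi)$ is a nonvanishing multiple of $|B_{12}|^2-|B_{21}|^2$. By \eqref{eq:B0}, at $\epsilon=0$ we have $B_{21}\equiv0$, and $B_{12}$ is $z_1$ times a nonvanishing function. Thus for small $\epsilon$ there are points where $|B_{12}|>|B_{21}|$. By the implicit function theorem, there is also a path $p_\epsilon$ through $p$ along which $B_{12}=0$. Denote derivatives at $\epsilon=0$ by dots. Since $B_0(p)=0$, the motion of the frame does not contribute to first order, and
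$$B_{21}(p_\epsilon)=\epsilon\dot B_{21}(p)+o(\epsilon).$$
It remains to find $\phi$ with $\dot B_{21}(p)\neq0$.

Write $A\cdot A'=\tr(\omega_0^{-1}A\,\omega_0^{-1}A')$. The linearised equations are
\begin{gather*}
\Delta\dot\psi=\eta_0\cdot\ddb\phi,\qquad\cL\dot s=B_0\cdot\ddb\phi+2\tr_{\omega_0}(i\del\dot\psi\wedge\beta_0),\\
\dot B=i\nabla\delb\dot s-2i\del\dot\psi\wedge\beta_0.
\end{gather*}
Let $w_1,w_2$ be constant multiples of $z_1,z_2-1$ that are unitary at $p$. Then $\beta_0=O(|w|^2)$ and $B_0=c_1w_1\,i\,dw_1\wedge d\bar w_2+O(|w|^2)$, with $c_1\neq0$. Near $p$, the inverses of $\Delta$ and $\cL$ agree with parametrices up to smoothing operators. Hence $\mathcal Af=(i\nabla\delb\cL^{-1}f)_{21}$ is a pseudodifferential operator of order zero. Its principal symbol at $p$, on the covector $\Re\sum\bar\zeta_jdw_j$, is $\bar\zeta_2\zeta_1/|\zeta|^2$.

By linearity we may allow complex $\phi$. Take $\phi$ to be $e^{i\lambda\Re\sum\bar\zeta_jw_j}$ times a cut-off function equal to $1$ near $p$, and let $\lambda\to\infty$. The terms of $\cL\dot s$ whose coefficients are $O(|w|^2)$ enter $\dot B_{21}(p)$ through double commutators of $\mathcal A$ with coordinate functions. These have order $-2$, so such terms contribute $O(1)$. Therefore
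$$\dot B_{21}(p)=c_1\big([\mathcal A,w_1]\phi_{2\bar1}\big)(p)+O(1)=c_2\lambda\,\bar\zeta_2\zeta_1\,\frac{\del}{\del\bar\zeta_1}\Big(\frac{\bar\zeta_2\zeta_1}{|\zeta|^2}\Big)+O(1),$$
with $c_2\neq0$. The leading term is $-c_2\lambda\bar\zeta_2^2\zeta_1^3/|\zeta|^4$, which is nonzero for $\zeta=(1,1)$. For large $\lambda$, the real or the imaginary part of $\phi$ has the required property.
\end{proof}

For an integer $K>0$, let $h^0$ be the split metric on $\cO(-(K+2)\Sigma)\oplus\cO(-(K-2)\Sigma)$ with weights
$$K|z|^2+u_\pm,\qquad u_\pm=K(\log|z|^2+\varphi)\pm\psi.$$
The summands have curvatures $K\omega\pm\eta$, which are positive for large $K$ and have equal squares. For a smooth section $\sigma$ of $\cO(-4\Sigma)$, let $A_\sigma$ be the automorphism $(e_1,e_2)\mapsto(e_1-\sigma e_2,e_2)$. Wherever $\sigma$ is holomorphic, $A_\sigma^*h^0$ and $h^0$ have the same $\Phi_N$.

\begin{proposition}\label{prop:model}
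For some $K$ there are a smooth section $\sigma$, equal to a constant multiple of $z_1^2$ outside a compact set, and a compactly supported Hermitian form $h'$, such that $h^0$ and $h=A_\sigma^*(h^0+h')$ are Nakano positive metrics and
$$\int_Z\big(\Phi_N(h)-\Phi_N(h^0)\big)>0.$$
\end{proposition}
\begin{proof}
Let $t=1/K$, and put
$$s_t=\chi(tz)s+(1-\chi(tz))cz_1^2,\qquad\beta_t=\delb s_t,\qquad B_t=i\nabla\beta_t.$$
By Lemma \ref{lem:triple}, $|\beta_t|\leq C\mu^{-1}$ and $|B_t|\leq C\mu^{-3/2}$, with $C$ independent of $t$. The trace $\tr_\omega B_t$ is supported in $1/t\leq|z|\leq2/t$, so $\int_Z|\tr_\omega B_t|^2\omega^2\leq Ct^2$.

Let $\sigma=ts_t$ and $h^1=A_\sigma^*h^0$. The isometry $A_\sigma$ carries $\delb$ to the triangular operator with off-diagonal entry $t\beta_t$. By the Gauss-Codazzi equations,
$$\Theta_{h^1}=K\left[\begin{pmatrix}\omega+t\eta&t^2B_t\\t^2B_t^*&\omega-t\eta\end{pmatrix}+t^3R_t\right],$$
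where $R_t$ is diagonal and quadratic in $\beta_t$. The functions $F$, $\widehat F$ and $Q$ are homogeneous of degree two. Hence \eqref{eq:expansion} gives
$$K^{-2}(F-Q)(\Theta_{h^1})dV\geq-C\big(t^6|\beta_t|^4+t^4|\tr_\omega B_t|^2+t^5|B_t|^2\big)\omega^2.$$
The integral of the right-hand side over $Z$ is at least $-Ct^5$.

Choose a small ball $\Omega\Subset\C^2\setminus\{0\}$ on which $D(\xi)>0$. For small $t$, we have $B_t=B$ on $\Omega$, and $R_t$ is independent of $t$ there. By Proposition \ref{prop:amplify} and Fatou's lemma,
$$t^{-5}K^{-2}\int_\Omega(\widehat F-Q)(\Theta_{h^1})dV\to+\infty.$$
Thus, for large $K$,
$$\int_\Omega(\widehat F-Q)(\Theta_{h^1})dV+\int_{Z\setminus\Omega}(F-Q)(\Theta_{h^1})dV>0.$$
Under $A_\sigma$, the Chern connections of $h^1$ and $h^0$ agree outside a compact set. So $\int_Z(Q(\Theta_{h^1})-Q(\Theta_{h^0}))dV=0$ by Chern-Weil theory, while $Q(\Theta_{h^0})dV=\Phi_N(h^0)$. Modifying $h^1$ on $\Omega$ as in Remark \ref{rem:metrics} produces $h$.
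\end{proof}

\section{Conclusion of the proofs}\label{sec:conclusion}
We begin with two reductions, valid for $P=N,N^*$. Let $h$ be a $P$-positive metric on a bundle $E$ of rank $r$, and let $L$ be ample. By Yau's theorem, $L$ has a positively curved metric whose volume form is a constant multiple of $\Phi_P(h)$. Taking the direct sum gives
\begin{gather}
\MAVol_P(E\oplus L)^{r+1}\geq\MAVol_P(E)^r\,\frac{c_1(L)^n}{n!}.
\label{eq:sum}
\end{gather}
If $L'$ is ample on a manifold $Y$ of dimension $d$, product metrics give
\begin{gather}
\MAVol_P(E\boxtimes L')\geq\MAVol_P(E)\,\frac{c_1(L')^d}{d!}.
\label{eq:product}
\end{gather}
The quantity $V$ satisfies both relations with equality.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
(1) The argument is modelled on that of Atiyah and Bott \cite{AB} for convex functions of the curvature on a Riemann surface. Write $c_1(L_j)=d_j\alpha$ with $d_1\geq\dots\geq d_r>0$, and let $h$ be $P$-positive. By Yau's theorem, $\Phi_P(h)=c\,\omega^n/n!$ for a K\"ahler form $\omega\in2\pi\alpha$ and a constant $c$. Let $e_j$ be a local unit section of $L_1\oplus\dots\oplus L_j$ orthogonal to the first $j-1$ summands. The functions $t_j=\frac1n\tr_\omega\langle\Theta_he_j,e_j\rangle$ are globally defined. Fischer's determinant inequality and the inequality of arithmetic and geometric means give
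$$c^{1/n}\leq\Big(\prod_jt_j\Big)^{1/r}\leq\Big(\prod_jd_j\Big)^{1/r}\,\frac1r\sum_j\frac{t_j}{d_j}.$$
Since curvature decreases in subbundles, the average of $t_1+\dots+t_j$ with respect to $\omega^n$ is at least $d_1+\dots+d_j$, with equality for $j=r$. As $1/d_j$ is nondecreasing, summation by parts shows that the average of $\sum_jt_j/d_j$ is at most $r$. Hence $c\leq(\prod_jd_j)^{n/r}$, which is the required upper bound.

(2) By \eqref{eq:sum} we may assume that $r=2$. Choose metrics on $L_1,L_2$ whose curvatures $\alpha_1,\alpha_2$ are positive, with $\alpha_1^n/\alpha_2^n$ constant. The induced split metric on $L_1^k\oplus L_2^k$ has volume $V(L_1^k,L_2^k)=k^nV(L_1,L_2)$. There is a point $x$ where $a=\alpha_1(x)$ and $b=\alpha_2(x)$ are not proportional, since otherwise $\alpha_1$ would be a constant multiple of $\alpha_2$. Proposition \ref{prop:improvable} gives an improvement $H$ of $(a,b)$, supported in a ball $|z|<R_0$.

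Fix coordinates $w$ near $x$, and for $x'$ near $x$ put $z=\sqrt k\,(w-w(x'))$. In suitable holomorphic frames, the weights of $L_1^k,L_2^k$ converge to $\alpha_1(x'),\alpha_2(x')$ in $C^2(\{|z|\leq R_0\})$ as $k\to\infty$, uniformly in $x'$. Thus, if $x'$ lies in a small fixed neighbourhood of $x$ and $k$ is large, adding $H-H_{a,b}$ to the dual metric preserves dual Nakano positivity and increases the volume by at least a fixed positive amount. This can be done in $ck^n$ disjoint balls, with $c>0$ independent of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By \eqref{eq:sum} and \eqref{eq:product} we may assume that $r=2$ and that $Y$ is a point. Take $K,\sigma,h'$ from Proposition \ref{prop:model}. Let $\delta>0$ be the gain in that proposition, and write $\sigma=c'z_1^2$ near infinity. Choose $R$ so large that $h'$ and $\sigma-c'z_1^2$ vanish on $|z|\geq R/2$.

Let $\widetilde S$ be the blow-up of $S$ at $x$, and let $L$ be a positively curved line bundle on $S$. In suitable coordinates centred at $x$ and a suitable frame, its weight is $v=|w|^2+O(|w|^3)$. Fix $m$ and $f\in H^0(S,L^m)$ with $f=w_1^2+O(|w|^3)$. For large $k$, the coordinates $z=\sqrt{k/K}\,w$ identify a neighbourhood of the exceptional curve with $\{|z|\leq2R\}\subset Z$. Give
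$$L_1=L^{k+m}(-(K+2)\Sigma),\qquad L_2=L^k(-(K-2)\Sigma)$$
the weights $(k+m)v+\chi(z/R)u_+$ and $kv+\chi(z/R)u_-$ there, and the metrics induced by $L$ elsewhere. Call the split metric $h_k^0$ and the curvatures $\alpha_1,\alpha_2$. Put $\lambda=1+m/k$. There are three regions to consider.
\begin{itemize}
\item On $|z|\leq R$, the metrics $h_k^0$ converge smoothly to $h^0$ as $k\to\infty$.
\item On $R\leq|z|\leq2R$, the limits of $\alpha_1$ and $\alpha_2$ are both $K\ddb|z|^2+O(R^{-2}\log R)$. They differ by $2\ddb(\chi(z/R)\psi)=O(R^{-3})$.
\item Elsewhere, $\alpha_1=\lambda\alpha_2>0$.
\end{itemize}
So for large $R$, and then large $k$, the forms $\alpha_j$ are positive and the $L_j$ are ample. With $v_j=\alpha_j^2/2$, we have
$$(2\pi)^2V(L_1,L_2)-\int\Phi_N(h_k^0)=\Big(\int v_1\int v_2\Big)^{1/2}-\int\sqrt{v_1v_2}\leq\frac1{2\lambda}\int\big(\sqrt{v_1}-\lambda\sqrt{v_2}\big)^2.$$
As $k\to\infty$, only the middle region contributes to the right-hand side, and the limit is $O(R^{-2})$. Fix $R$ so that this limit is less than $\delta/2$.

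Now let $\sigma_k=\sigma+c'(1-\chi(z))(\frac kKf-z_1^2)$. On $|z|\geq R/2$ it is a constant multiple of $f$. It therefore extends to a smooth section of $L_1\otimes L_2^{-1}$ over $\widetilde S$, holomorphic outside $\{|z|\leq R/2\}$. Put $h_k=A_{\sigma_k}^*(h_k^0+h')$. On $|z|\leq R$, these metrics converge smoothly to the metric $h$ of Proposition \ref{prop:model}. Elsewhere they are holomorphically isometric to $h_k^0$. Hence $h_k$ is Nakano positive for large $k$, and $\int(\Phi_N(h_k)-\Phi_N(h_k^0))\to\delta$. Consequently $\int\Phi_N(h_k)>(2\pi)^2V(L_1,L_2)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $\Theta\in\cK$ and $\Lambda=\mathrm{diag}(1,-1,0,\dots,0)$. The set of $\lambda$ for which $\Theta+\lambda\,i\,dz_1\wedge d\bar z_1\otimes\Lambda\in\cK$ is a bounded open interval containing $0$. The function $F$ is continuous on $\overline\cK$ and vanishes on $\del\cK$, so it tends to zero at both ends of this interval. Choose a smooth periodic function $g$ such that $g''$ takes values in the interval, and is close to one of its ends outside a set of small relative measure. For $U=4g(\Re z_1)\Lambda$, the mean $\langle F(\Theta+\ddb U)\rangle$ is then as small as we please. Thus $\widehat f=0$ for $f=-F$. Cover $X$, up to a null set, by finitely many disjoint open sets, each relatively compact in a chart carrying a unitary frame. Applying Remark \ref{rem:metrics} to $f=-F$ on each of them completes the proof.
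\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.
\bibitem{Dac} B. Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed., Springer, 2008.
\bibitem{Dem21} J.-P. Demailly, \emph{Hermitian-Yang-Mills approach to the conjecture of Griffiths on the positivity of ample vector bundles}, Sb. Math. 212 (2021), 305--318.
\bibitem{Dem22} J.-P. Demailly, \emph{Monge-Amp\`ere functionals for the curvature tensor of a holomorphic vector bundle}, arXiv:2112.14463.
\bibitem{DX} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.
\bibitem{Fin} S. Finski, \emph{On Monge-Amp\`ere volumes of direct images}, arXiv:2010.01839.
\bibitem{LeB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.
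\bibitem{Mur} R. Murakami, \emph{An analytic proof of Griffiths' conjecture on compact Riemann surfaces}, arXiv:2509.23201.
\bibitem{Pan} C. Pan, \emph{Monge-Amp\`ere type equation for the Nakano positive curvature tensor of holomorphic vector bundles}, arXiv:2501.05352.
\bibitem{Pin} V. P. Pingali, \emph{The Demailly system for a direct sum of ample line bundles on Riemann surfaces}, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 172.
\bibitem{Sv} V. \v Sver\'ak, \emph{Rank-one convexity does not imply quasiconvexity}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 185--189.
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}
\end{document}
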